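\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\n}[1]{\mathbf{#1}}
\newcommand{\Cat}{\operatorname{Cat}}

\title{Visibility patterns of all periodic windows of unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodic window is identified by the order of its points, but seldom by their visibility. Nu\~no and Mu\~noz observed that the horizontal visibility patterns of a period-doubling cascade are generated from an elementary block, and they found these blocks numerically up to period 8. We determine the blocks of every period. To this end, we give each window a normal form, which is a signed sum of windows of lower period. This form encodes the order of the windows in the bifurcation diagram, and the visibility pattern is exactly what remains when the signs are erased.

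We deduce the following properties. (i) A window is determined by its pattern if and only if it is a composition of windows $RL^kC$. The number of such windows of period $T$ is the number of ordered factorizations of $T$. (ii) Every other pattern is shared by an even number of windows, and every positive even number occurs. (iii) Along a cascade, either each pattern determines its window, or the number of windows sharing it grows exponentially with the period. (iv) The number of elementary blocks of period $T$ is $\gamma^{T+o(T)}$, where $\gamma$ is a universal constant with $1.68<\gamma<1.87$. The period-doubling recurrence is one case of a substitution rule, which also gives the pattern at the onset of chaos for any infinite composition of windows.
\end{abstract}

\section{Introduction}

The periodic orbits of unimodal maps are organized in a way that does not depend on the particular map. Metropolis, Stein and Stein labelled them by words and found their universal order \cite{MSS}. Derrida, Gervois and Pomeau explained the self-similarity of this order by a composition law \cite{DGP}, and kneading theory gave both facts a general setting \cite{CE,MT}.

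The horizontal visibility algorithm \cite{Luque09} provides a second symbolic description. Luque, Lacasa, Ballesteros and Robledo obtained the visibility graphs of the period-doubling and band-splitting cascades and of their copies inside periodic windows \cite{Luque11,Luque12}. Lacasa and Just related forward visibility to a partition of the interval \cite{LJ}. Nu\~no and Mu\~noz \cite{NM} described a recurrence that builds all the patterns of a cascade from one elementary block. They tabulated the blocks up to period 8 and noticed that some of them occur in two different windows. For arbitrary series of distinct values, the visibility graphs are counted by the Catalan numbers \cite{JKS}. For unimodal maps, as far as we know, three questions have remained open: which blocks occur, which windows share a block, and how many blocks there are.

We first fix the terminology. Two points $x_i$, $x_j$ of a time series, with $i<j$, \emph{see each other} if $x_k<\min\{x_i,x_j\}$ whenever $i<k<j$. The \emph{visibility} $v_i$ is the number of points that $x_i$ sees. A continuous map $f$ of $[0,1]$ is \emph{unimodal} if it increases strictly up to an interior point $c$ and decreases strictly afterwards. Let $(x_i)_{i\in\mathbb Z}$ run through a cycle of $f$ of minimal period $T$, with $x_0$ its highest point. Its \emph{visibility pattern} and its \emph{elementary block} are the words
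\[
P=v_0\,v_1\ldots v_{T-1},\qquad \mathcal C=v_1\ldots v_{T-1},
\]
and we write $V=v_0$. The entries of $P$ add up to $4T-2$ \cite{Luque12}, so $\mathcal C$ determines $P$.

For $0\le i<T$, write $L$, $C$ or $R$ according as $x_i$ is smaller than, equal to or larger than $x_{T-1}$. This gives a word whose only $C$ is its last letter. Such words are ordered by their first difference, with $L<C<R$ if the common prefix contains an even number of $R$'s, and $R<C<L$ otherwise. On the cycle, $f$ increases up to $x_{T-1}$ and then decreases, so the points are ordered like the suffixes of the word. In particular, the word determines the pattern, and it is larger than all its proper suffixes. We call a word with this last property a \emph{window}, and its length the \emph{period}. Each window is the word of exactly one superstable cycle of the logistic family \cite{MT}, and thus labels one interval of stability, as in \cite{NM}. The number of windows of period $T$ is asymptotic to $2^{T-1}/T$ \cite{WR}. All our statements concern windows, so they apply to the cycles of every unimodal map.

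Section 2 introduces the normal form, and Section 3 derives all the patterns from it. Section 4 treats cascades and their limits. Sections 5 and 6 deal with the second and third questions. Other constructions of the windows from shorter words appear in \cite{MSS,PRM,SGB}. Ours is an analogue of the factorization into Lyndon or Hall words \cite{Reu,DRR}, written in a notation modelled on Conway's normal form \cite{Conway}.

\section{A normal form for the periodic windows}

We use the tent map $g(x)=\min\{2x,2-2x\}$ as a model. Let $D$ be the set of dyadic rationals in $(0,1)$. We put $|x|=p$ if $x\in D$ has reduced denominator $2^p$, so that $g^{p-1}(x)=1/2$ and $g^p(x)=1$. The itinerary of $x$ up to its visit to $1/2$ is a word of length $|x|$ ending in $C$. This identifies $D$, as an ordered set, with the set of all such words. The windows are the points $t\in D$ with $g^i(t)<t$ for $0<i<|t|$.

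The graph of $g^p$ consists of the tents $x\mapsto 1-2^p|x-t|$, one for each $t\in D$ with $|t|=p$. Each tent has two fixed points $\alpha_t<t<\beta_t$. We set
\[
I_t=(\alpha_t,\beta_t)\ \subset\ H_t=(\alpha_t,\,2t-\alpha_t).
\]
Let $e(x)$ be the least $i\ge1$ with $g^i(x)>x$. It is finite on $D$.

The first part of the next lemma is known. The intervals $I_t$ are the maximal dyadic intervals of \cite{BCIT} and the motif intervals of \cite{LJ}. We follow the non-crossing argument of \cite{LJ}.

\begin{lemma}\label{lem:int}
(a) The intervals $I_t$, with $t$ a window, are pairwise disjoint and cover $D$, and $e=|t|$ on $I_t$.

(b) If $t$ is a window of period $p$ and $x\in H_t$, then $g(x),\ldots,g^{p-1}(x)$ are smaller than $\alpha_t$ and are ordered as they are for $x=t$.
\end{lemma}

\begin{proof}
(a) The set $\{x: g^p(x)>x\}$ is the disjoint union of the $I_t$ with $t\in D$ and $|t|=p$. Consider the relatively closed subset of $I_t$ where $g^i(x)\le x$ for $0<i<p$. No equality holds there, since $x$ would then be the highest point of a cycle, whereas $g^p(x)>x$. So this subset is also open. It is therefore all of $I_t$ if $t$ is a window, and empty otherwise. Hence $e(x)=p$ exactly when $x\in I_t$ for a window $t$ of period $p$.

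(b) Let $Z$ be the relatively closed subset of $H_t$ where $g^i(x)\le\alpha_t$ for $0<i<p$. For such $i$ we have $g^i(t)<t$ and $e(g^i(t))<p$, so $g^i(t)\notin I_t$. Thus $t\in Z$. By (a) and continuity, $\alpha_t$ is the highest point of its cycle. For $x\in Z$, an equality $g^i(x)=\alpha_t$ with $0<i<p$, or $g^i(x)=g^j(x)$ with $0<i<j<p$, would confine the orbit of $g(x)$ to $[0,\alpha_t]$. This is impossible, because $g^p>\alpha_t$ on $H_t$. Hence $Z$ is open, $Z=H_t$, and the iterates never cross.
\end{proof}

For $y\in D$, let $h(y)$ be the window $t$ with $y\in I_t$. The map $h$ is nondecreasing. Since $I_t$ lies in one lap of $g^{|t|-1}$,
\begin{equation}\label{eq:head}
h(y)=(\text{the first } e(y)-1 \text{ letters of } y)\,C .
\end{equation}

The \emph{records} of $x\in D$ are the terms of the list $g(x),\ldots,g^{|x|-1}(x)$ that exceed all earlier terms of this list. Their images under $h$, in temporal order, are the \emph{children} of $x$. They form a nondecreasing list of windows. A record $y$ is followed, $|h(y)|$ steps later, by the next record or by the point $1$.

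Let $t_1<\cdots<t_k$ be the distinct children, with multiplicities $n_1,\ldots,n_k$. The first record belonging to $t_j$ occurs at time $q_j=1+\sum_{i<j}n_i|t_i|$. We put $m_j=n_j$ if the first $q_j$ letters of $x$ contain an odd number of $R$'s, and $m_j=-n_j$ otherwise. The \emph{normal form} of $x$ is
\[
E(x)=m_1X^{t_1}+\cdots+m_kX^{t_k}.
\]
This is a \emph{formal sum}, that is, an element of the free abelian group with one generator $X^t$ for each window $t$. We order this group lexicographically: a sum is positive if the coefficient of its \emph{smallest} exponent is positive.

\begin{theorem}\label{thm:nf}
The map $E$ is an increasing bijection from $D$ onto the set of all formal sums, and
\begin{equation}\label{eq:period}
|x|=1+\sum_j |m_j|\,|t_j| .
\end{equation}
The point $x$ is a window if and only if it is larger than every exponent of $E(x)$.
\end{theorem}

\begin{proof}
Formula (\ref{eq:period}) follows from the spacing of the records. The last record $y$ is the largest of $g(x),\ldots,g^{|x|-1}(x)$. It is therefore a window, and $y=h(y)=t_k$. This proves the last assertion.

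Fix a window $t$ of period $p$. Let $\ell$ be the inverse of the increasing branch of its tent, which is an affine contraction towards $\alpha_t$. The intervals
\[
K_{t,n}=\big(\ell^{\,n}(\beta_t),\,\ell^{\,n-1}(\beta_t)\big),\qquad n\ge1,
\]
fill $I_t$ from right to left, apart from their endpoints, which are not dyadic. For $n\ge2$, $g^p$ maps $K_{t,n}$ affinely onto $K_{t,n-1}$. On $K_{t,1}$ it is a symmetric tent with range $(\beta_t,1]$. Hence $g^{np}$ is a symmetric tent on $K_{t,n}$ with this same range. Moreover, a record lies in $K_{t,n}$ exactly when it and the next $n-1$ records, but no further ones, lie in $I_t$.

For a formal sum $a=\sum_{j\le k}m_jX^{t_j}$ with $t_1<\cdots<t_k$ and $m_j\neq0$, let $J_a$ be the set of $x\in D$ whose normal form has $a$ as its first $k$ terms. Put $q=1+\sum|m_j||t_j|$. We claim that $J_a$ is the set of dyadic points of an open interval on which $g^q$ is a symmetric tent with range $(\beta_{t_k},1]$. For $k=0$ the range is to be read as $(0,1]$, and the claim holds with the interval $(0,1)$.

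Assume the claim for $a$. The centre of the interval is the only point of $J_a$ with $|x|=q$, so it is the only point with $E(x)=a$. For any other $x\in J_a$, the point $g^q(x)$ is the first record of the next group. The next term of $E(x)$ is $-nX^t$ exactly when $x$ is in the left half and $g^q(x)\in K_{t,n}$. It is $+nX^t$ under the same condition in the right half. By Lemma~\ref{lem:int}(a), $K_{t,n}$ lies in the range of each half for every window $t>t_k$ (for every window, if $k=0$). Pulling it back affinely proves the claim for $a\pm nX^t$. By induction, $E$ is a bijection.

The same description gives the order. The left half of $J_a$ consists of the sets $J_{a-nX^t}$, arranged by increasing $t$ and, for fixed $t$, by decreasing $n$. Then comes the centre, and then the sets $J_{a+nX^t}$ in the opposite arrangement. This is the lexicographic order. Applying this to the longest common initial part $a$ of two normal forms shows that $E$ is increasing.
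\end{proof}

From now on we identify $x$ with $E(x)$, and sums and differences of points of $D$ are always formal. Theorem~\ref{thm:nf} generates and orders all the windows by induction on the period, without iterating any map.

The smallest window is $C$, the empty sum $\n0$. For $m\ge1$, the window $RL^{m-1}C$ has period $m+1$ and normal form $mX^{\n0}$, which we abbreviate to $\n m$. We also write $X$ for $X^{\n1}$. For example, the windows of period 5 are
\[
RLRRC=\n2-X\ <\ RLLRC=\n2+X\ <\ RLLLC=\n4 .
\]
The following criterion will be used repeatedly.

\begin{lemma}\label{lem:last}
Let $t$ be a window, $s$ a formal sum whose exponents are smaller than $t$, and $m\ne0$. Then $s+mX^t$ is a window if and only if either $s>t$, or $s=t$ and $m>0$. In both cases $s$ is a window.
\end{lemma}

\begin{proof}
The condition to be met is $(s-t)+mX^t>0$. Since $t$ is a window, all exponents of $s-t$ are smaller than $t$. So the sign is that of $s-t$, unless $s=t$. Finally, if $s\ge t$, then $s$ exceeds its own exponents.
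\end{proof}

\section{Visibility patterns of windows of arbitrary period}

Let $w$ be a window with children $u_1\le\cdots\le u_r$. We define its ordered tree $\tau(w)$ recursively, as a root that carries the subtrees $\tau(u_1),\ldots,\tau(u_r)$ in this order. It has $|w|$ nodes. In other words, $\tau(w)$ is obtained by writing each term $mX^t$ as $|m|$ copies of $X^t$, also inside the exponents, while keeping the order of the terms.

In one period $x_0,\ldots,x_T$ of $w$, let $\rho(w)$ be the number of points seen by $x_0$, and $\lambda(w)$ the number seen by $x_T$. No line of sight passes over these two points, so $V(w)=\rho(w)+\lambda(w)$.

\begin{theorem}\label{thm:pattern}
With the convention $\lambda(u_0)=0$, we have $\rho(w)=r+1$, $\lambda(w)=\lambda(u_r)+1$ and
\begin{equation}\label{eq:block}
\mathcal C(w)=d_1\,\mathcal C(u_1)\;d_2\,\mathcal C(u_2)\ldots d_r\,\mathcal C(u_r),
\qquad d_j=1+\lambda(u_{j-1})+\rho(u_j).
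\end{equation}
Two windows have the same pattern if and only if they have the same tree. Patterns that agree up to a cyclic shift are equal.
\end{theorem}

\begin{proof}
We may take $x_i=g^i(w)$ for $0\le i<T$, and $x_T=x_0$. Let $1=i_1<\cdots<i_r$ be the times of the records, and $i_{r+1}=T$. By Lemma~\ref{lem:int}(b), the interior points of the segment $x_{i_j},\ldots,x_{i_{j+1}}$ are lower than both ends and are ordered as in $u_j$. So the lines of sight within this segment are those of one period of $u_j$.

A line of sight that passes over a record must start at an earlier and higher point, and the only such point is $x_0$. The point $x_0$ sees exactly the records and $x_T$. Counting the lines of sight at each point gives the formulas. In particular, the tree determines the pattern.

For the converse we use the decimation argument of \cite{LL,JKS}. If $T\ge2$, the points of visibility 2 are exactly the local minima. Indeed, a point with a lower neighbour sees at least two points on that side. Delete one local minimum and its translates by multiples of $T$. Each deletion removes the lines of sight to the two neighbours and leaves all others unchanged. The new visibilities are therefore determined by the old ones. By induction on $T$, the periodic sequence of visibilities determines all lines of sight. It also determines the position of $x_0$, which is the last point to survive. The lines of sight from $x_0$ locate the records, and repeating this in each segment recovers the tree.
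\end{proof}

Thus a word is the elementary block of some unimodal cycle if and only if it arises by (\ref{eq:block}) from a formal sum that exceeds its exponents. For instance, $\n2\pm X$ has children $\n0,\n0,\n1$, which give the block $2\,3\,4\,2$ and $V=4+3$.

Table~\ref{tab:low} recovers in this way the patterns found numerically in \cite{NM}, and explains each coincidence by a free sign. Table~\ref{tab:nine} gives period 9, the first period in which four windows share a pattern. In these tables $V$ is the largest visibility, but this is not a general rule. The window $\n3+X^{\n1+6X}+X^{\n2}$ has $V=9$ and $d_4=10$.

\begin{table}[tbp]
\centering\small
\caption{Normal forms and visibility patterns of all windows of period $T\le8$.}
\label{tab:low}
\begin{tabular}{lll@{\qquad}lll}
\hline
$T$ & Windows & Pattern & $T$ & Windows & Pattern\\
\hline
1 & $\n0$ & 2 & 7 & $\n3\pm X^{\n2}$ & 8 2 3 3 5 2 3\\
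2 & $\n1$ & 4 2 & 7 & $\n4\pm X$ & 9 2 3 3 3 4 2\\
3 & $\n2$ & 5 2 3 & 7 & $\n6$ & 9 2 3 3 3 3 3\\
4 & $\n1+X$ & 6 2 4 2 & 8 & $\n1+X+X^{\n1+X}$ & 8 2 4 2 6 2 4 2\\
4 & $\n3$ & 6 2 3 3 & 8 & $\n1+3X$ & 8 2 4 2 5 2 5 2\\
5 & $\n2\pm X$ & 7 2 3 4 2 & 8 & $\n2\pm X^{\n2-X}$ & 8 2 3 6 2 3 4 2\\
5 & $\n4$ & 7 2 3 3 3 & 8 & $\n2+X\pm X^{\n2}$ & 8 2 3 4 2 6 2 3\\
6 & $\n1+2X$ & 7 2 4 2 5 2 & 8 & $\n3\pm2X$ & 9 2 3 3 4 2 5 2\\
6 & $\n2+X^{\n2}$ & 7 2 3 5 2 3 & 8 & $\n3\pm X^{\n1+X}$ & 9 2 3 3 5 2 4 2\\
6 & $\n3\pm X$ & 8 2 3 3 4 2 & 8 & $\n3+X^{\n3}$ & 8 2 3 3 6 2 3 3\\
6 & $\n5$ & 8 2 3 3 3 3 & 8 & $\n4\pm X^{\n2}$ & 9 2 3 3 3 5 2 3\\
7 & $\n2\pm2X$ & 8 2 3 4 2 5 2 & 8 & $\n5\pm X$ & 10 2 3 3 3 3 4 2\\
7 & $\n2\pm X^{\n1+X}$ & 8 2 3 5 2 4 2 & 8 & $\n7$ & 10 2 3 3 3 3 3 3\\
\hline
\end{tabular}
\end{table}

\begin{table}[tbp]
\centering\small
\caption{The 28 windows of period 9 and their 12 patterns. The signs are independent, and $M$ is the number of windows with the given pattern.}
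\label{tab:nine}
\begin{tabular}{lll@{\qquad}lll}
\hline
Windows & Pattern & $M$ & Windows & Pattern & $M$\\
\hline
$\n2\pm3X$ & 9 2 3 4 2 5 2 5 2 & 2 & $\n4\pm2X$ & 10 2 3 3 3 4 2 5 2 & 2\\
$\n2\pm X\pm X^{\n1+X}$ & 9 2 3 4 2 6 2 4 2 & 4 & $\n4\pm X^{\n1+X}$ & 10 2 3 3 3 5 2 4 2 & 2\\
$\n2\pm X^{\n1+2X}$ & 8 2 3 6 2 4 2 5 2 & 2 & $\n4\pm X^{\n3}$ & 9 2 3 3 3 6 2 3 3 & 2\\
$\n2+2X^{\n2}$ & 8 2 3 5 2 3 6 2 3 & 1 & $\n5\pm X^{\n2}$ & 10 2 3 3 3 3 5 2 3 & 2\\
$\n3\pm X\pm X^{\n2}$ & 9 2 3 3 4 2 6 2 3 & 4 & $\n6\pm X$ & 11 2 3 3 3 3 3 4 2 & 2\\
$\n3\pm X^{\n2\pm X}$ & 9 2 3 3 6 2 3 4 2 & 4 & $\n8$ & 11 2 3 3 3 3 3 3 3 & 1\\
\hline
\end{tabular}
\end{table}

\section{Visibility patterns of cascades and at the onset of chaos}

Let $a=WC$ be a window. Of the two words $WL$ and $WR$, let $W_L$ be the one with an even number of $R$'s and $W_R$ the other. For $b\in D$, the composition $a*b$ of \cite{DGP} is obtained from $b$ by the substitution $L\mapsto W_L$, $R\mapsto W_R$, $C\mapsto WC$. This operation is associative, and $a*\n1$ is the period doubling of $a$. The second part of the next theorem extends the band argument of \cite{Luque12}.

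\begin{theorem}\label{thm:star}
Let $a$ be a window. The map $b\mapsto a*b$ is increasing, and $a*b$ is a window if and only if $b$ is. If $b=\sum_j m_jX^{t_j}$, then
\begin{equation}\label{eq:star}
a*b=a+\sum_j m_jX^{a*t_j}.
\end{equation}
If $b$ is a window, then $P(a*b)$ is obtained from $P(b)$ by the substitution
\begin{equation}\label{eq:subst}
v\ \longmapsto\ \big(v+V(a)-2\big)\;\mathcal C(a).
\end{equation}
\end{theorem}

\begin{proof}
Put $p=|a|$. The substitution defining $a*b$ preserves the parity of the number of $R$'s, and $W_L\ldots<WC<W_R\ldots$, so it preserves the order. Prefixing $W_L$ or $W_R$ amounts to applying an inverse branch of the tent at $a$. Both branches send $(\alpha_a,1]$ into $H_a$, so $a*b\in H_a$ for all $b\in D$.

By Lemma~\ref{lem:int}(b), the orbit of $a*b$ has the following structure. At the times $ip$ it visits the \emph{high} points $a*g^i(b)$, which exceed $\alpha_a$ and are ordered like the orbit of $b$. Each of them is followed by $p-1$ \emph{low} points, which lie below $\alpha_a$ and are ordered as in $a$. Hence $a*b$ is a window exactly when $b$ is.

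The records before time $p$ have the same times and the same values of $e$ as those of $a$. By (\ref{eq:head}) they give the same children, and the signs agree because the prefixes agree. The later records are the points $a*y$, with $y$ a record of $b$. Here $e(a*y)=p\,e(y)$, so $h(a*y)=a*h(y)$ by (\ref{eq:head}). These children lie in $H_a$, so they exceed the children of $a$. Their signs are those in $b$, because parities are preserved. This proves (\ref{eq:star}).

Finally, each stretch of low points has the visibilities $\mathcal C(a)$. A high point sees the same high points as in $b$, together with $\rho(a)-1$ low points on its right and $\lambda(a)-1$ on its left. This proves (\ref{eq:subst}).
\end{proof}

The cascade of a window $w$ is given by $w_0=w$ and $w_{n+1}=w_n*\n1$. Since $P(\n1)=4\,2$, rule (\ref{eq:subst}) gives $V(w_{n+1})=V(w_n)+2$ and $\mathcal C(w_{n+1})=\mathcal C(w_n)P(w_n)$. Therefore
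\[
P(w_n)=\big(V(w)+2n\big)\;\mathcal C(w)\,P(w_0)P(w_1)\ldots P(w_{n-1}).
\]
This is the recurrence of \cite{NM}, for every cascade.

More generally, let $a_1,a_2,\ldots$ be windows of periods $p_j\ge2$, and put $T_n=p_1\cdots p_n$ and $T_0=1$. Suppose that $x_0=f(c)$ has the itinerary $a_1*a_2*\cdots$, so that $f$ is infinitely renormalizable. Such an itinerary is not eventually periodic. Any finite part of the orbit is therefore ordered as in $a_1*\cdots*a_N$ for large $N$, and so $v_1\ldots v_{T_n-1}=\mathcal C(a_1*\cdots*a_n)$. Every $i\ge1$ satisfies $i\equiv d\,T_n \pmod{T_{n+1}}$ for a unique pair $n\ge0$, $0<d<p_{n+1}$. By (\ref{eq:subst}),
\[
v_i=\big(\text{the $d$th entry of }\mathcal C(a_{n+1})\big)+\sum_{j=1}^{n}\big(V(a_j)-2\big),
\]
and each pair $(n,d)$ has frequency $1/T_{n+1}$. For the period-3 cascade $\n2*\n1*\n1*\cdots$, the visibilities 2 and 3 have frequency $1/3$ each, and $2n+3$ has frequency $1/(3\cdot2^n)$ for $n\ge1$.

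\section{Windows that share a visibility pattern}

Let $M(w)$ be the number of windows with the same pattern as $w$, including $w$ itself. We call $w$ \emph{plain} if it is a composition of windows of the form $\n m=RL^{m-1}C$ with $m\ge1$. The empty composition $\n0$ is included. By (\ref{eq:star}), the plain windows are those obtained from $\n0$ by repeated steps
\begin{equation}\label{eq:plain}
t\ \longmapsto\ t*\n m=t+mX^t,\qquad m\ge1 .
\end{equation}

\begin{theorem}\label{thm:mult}
(i) $M(w)=1$ if and only if $w$ is plain. The number of plain windows of period $T$ is the number of ordered factorizations of $T$ into integers larger than 1.

(ii) If $w$ is not plain, then $M(w)$ is even. Every positive even number occurs.

(iii) Let $w_0=w,w_1,\ldots$ be the cascade of $w$. If $w$ is plain, then $M(w_n)=1$ for all $n$. Otherwise $M(w_n)\ge2^{\,1+2^{n-2}}$ for all $n\ge2$.
\end{theorem}

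\begin{proof}
\emph{Plain windows have $M=1$.} Clearly $M(\n0)=1$. Suppose that $M(t)=1$, and let $w'$ be a window with the tree of $t+mX^t$. Its last $m$ children have the tree of $t$, so they are equal to $t$. The earlier children have smaller periods, so they are strictly smaller than $t$. Thus $w'=s\pm mX^t$, where the children of $s$ have the same trees as those of $t$. By Lemma~\ref{lem:last}, $s$ is a window. Hence $s=t$, and the same lemma forces the sign $+$.

\emph{All other windows have even $M$.} We define a map $\iota$ on windows by induction on the period, starting from $\iota(\n0)=\n0$. Write $w=s+mX^t$, where $t$ is the largest exponent. Following the two cases of Lemma~\ref{lem:last}, put
\[
\iota(w)=
\begin{cases}
s-mX^t & \text{if } s>t,\\
\iota(t)+mX^{\iota(t)} & \text{if } s=t.
\end{cases}
\]
The result is a window that falls under the same case. By induction, $\iota$ is an involution that preserves the tree. A window $w\ne\n0$ is fixed exactly when $s=t$ and $t$ is fixed, so the fixed points are the plain windows. If $w$ is not plain, then by the first step no window with its tree is plain. So $\iota$ pairs off these windows.

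\emph{The number of plain windows.} Step (\ref{eq:plain}) multiplies the period by $m+1$, and both $t$ and $m$ can be read from the last term of the result. Plain windows therefore correspond bijectively to ordered factorizations.

\emph{Every even number occurs.} The windows $a=\n2-X$ and $b=\n2+X$ are the only two with their tree, so $M(a)=2$. For $j\ge1$, a window with the tree of $a+jX^a$ has the form
\[
s+mX^a+m'X^b,\qquad s\in\{a,b\},\quad |m|+|m'|=j .
\]
If $s=a$, the sum is smaller than $b$, and only $(m,m')=(j,0)$ gives a window. If $s=b$ and $m'=0$, both signs of $m$ give windows. If $s=b$ and $m'\ne0$, the condition is $mX^a+m'X^b>0$, which holds for half of the $4j-2$ pairs. Hence $M(a+jX^a)=2j+2$.

\emph{Cascades.} If $w$ is plain, so is every $w_n$. For the other case, call a set $G$ of windows \emph{free} if its members have the same tree and all their exponents are smaller than $\min G$. Nonempty subsets of free sets are free. We use two constructions, and in both the new sums are windows by Lemma~\ref{lem:last}.

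First, if $G$ is free, $t=\min G$ and $m\ge1$, then
\[
\{t+mX^t\}\cup\{s\pm mX^t:\ s\in G,\ s>t\}
\]
is a set of $2|G|-1$ windows with the tree of $t*\n m$. It is free, because its members exceed $t$ and their exponents do not.

Second, let $G$ be free with $2N$ members. Split it into its lower half $G^-$ and its upper half $G^+$, and put $t^*=\max G^-$. Then
\[
\{s\pm X^t:\ s\in G^+,\ t\in G^-\}
\]
is a set of $2N^2$ windows with the tree of $t^**\n1$. Their exponents are at most $t^*$. Each of them exceeds $t^*$, because $s-t^*$ is positive and its exponents are smaller than $t$. So this set is free as well.

A window $w$ that is not plain is obtained by steps (\ref{eq:plain}), possibly none, from a window $s+mX^t$ with $s>t$. The pair $\{s\pm mX^t\}$ is free. The first construction then gives free sets of at least 2, 3 and 5 windows with the trees of $w_0$, $w_1$ and $w_2$. Keep four windows of the last set and apply the second construction $n-2$ times. We start with $N=2$, and each step squares $N$, which gives the bound.
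\end{proof}

In particular, for a prime period $T$, the only window identified by its pattern is the last one, $RL^{T-2}C$.

A pattern need not even reveal whether a cycle was born by period doubling. The pattern $9\,2\,3\,4\,2\,7\,2\,3\,4\,2$ belongs to the doublings $a+X^a$ and $b+X^b$ of the period-5 windows $a$ and $b$ above. It also belongs to $b-X^a=RLLRLRLRRC$ and $b+X^a=RLLRRRLRRC$, which are not doublings.

\section{The number of elementary blocks}

Let $B(T)$ be the number of distinct elementary blocks of period $T$, including those of period-doubled windows. By Theorem~\ref{thm:pattern}, it is the number of trees of windows of period $T$. The tables give
\[
B(1),\ldots,B(9)=1,\,1,\,1,\,2,\,2,\,4,\,5,\,10,\,12 .
\]

\begin{theorem}\label{thm:growth}
The limit $\gamma=\lim_{T\to\infty}B(T)^{1/T}$ exists, and $1.68<\gamma<1.87$. Moreover, $B(T)\le(T-1)\gamma^{T+1}$ for all $T\ge2$.
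\end{theorem}

We sort the windows by their \emph{level}, defined as the coefficient of $X^{\n0}$. A window of higher level is larger. The level is the number of leaves attached to the root, so it depends only on the tree. The exponents of a window of level $k$ have level at most $k$. By induction on the period, $\n0$ is the only window of level 0.

A \emph{$k$-forest} is a list $\tau(u_1),\ldots,\tau(u_r)$, where $r\ge0$ and $u_1\le\cdots\le u_r$ are windows of level $k$. For $k\ge1$, a \emph{$k$-brick} is a tree whose root carries $k$ leaves, followed by a $j$-forest for each $j=1,\ldots,k-1$. Every $k$-brick is the tree of a window of level $k$ whose exponents have lower levels: choose windows that realize its forests and take all coefficients positive.

Let $R_k(z)$ and $A_k(z)$ be the generating functions of $k$-forests and $k$-bricks, counted by nodes. Then
\begin{equation}\label{eq:A}
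A_k=z^{k+1}R_1\cdots R_{k-1},\qquad A_{k+1}=z\,A_kR_k .
\end{equation}
Adding a first leaf to the root turns the tree of a window of level $k\ge1$ into a $(k+1)$-brick. Hence, for $T\ge2$,
\begin{equation}\label{eq:B}
[z^T]A_k\ \le\ B(T)\ \le\ \sum_{j=2}^{T}[z^{T+1}]A_j .
\end{equation}
Let $\Cat(y)=(1-\sqrt{1-4y})/(2y)$ be the generating function of all ordered forests.

\begin{lemma}\label{lem:forest}
For $k\ge1$, coefficient by coefficient, $\ 1/(1-A_k)\le R_k\le\Cat(A_k)$.
\end{lemma}

\begin{proof}
In a $k$-forest, the children of level $k$ of a node come after its other children, and a node of lower level has no descendant of level $k$. Cutting the edges between nodes of level $k$ therefore leaves $k$-bricks. The $k$-forest is determined by these bricks and by the ordered forest that they form. This gives the upper bound.

For the lower bound we show that every list of $k$-bricks is the list of bricks, in preorder, of some $k$-forest. The argument adapts the rewriting of standard sequences of Hall words \cite{Reu}. Realize the bricks by windows $u_1,\ldots,u_r$ whose exponents have levels below $k$. Then
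\begin{equation}\label{eq:std}
\text{every exponent of $u_i$ is at most $u_j$, for all $j>i$.}
\end{equation}
If the list is not nondecreasing, let $i$ be the last index with $u_i>u_{i+1}$, and put $t=u_{i+1}$. By (\ref{eq:std}), $u_i=s+mX^t$, where the exponents of $s$ are smaller than $t$ and $m$ may be zero. Replace the pair $u_i,u_{i+1}$ by $u'=u_i+X^t$ if $m\ge0$, and by $u'=u_i-X^t$ if $m<0$.

Since $u_i>t$, either $s>t$, or $s=t$ and $m>0$. So $u'$ is a window of level $k$ by Lemma~\ref{lem:last}. Its tree is $\tau(u_i)$ with $\tau(t)$ attached as the last subtree of the root, so the preorder of the bricks is unchanged. Property (\ref{eq:std}) persists. Indeed, the exponents of $u'$ and of the earlier windows are at most $t$, while $u'$ and all later windows are at least $t$. Each step shortens the list, so we end with a $k$-forest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
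\emph{Existence.} Put $\gamma=\liminf B(T)^{1/T}$, so that $1\le\gamma\le2$. Fix $k\ge2$ and let $c_n=[z^n](1-A_k)^{-1}$. Concatenating lists of bricks gives $c_{n+m}\ge c_nc_m$. There are $k$-bricks of sizes $k+1$ and $k+3$, and of size $k+4$ if $k\ge3$. These sizes have greatest common divisor 1, so $c_n>0$ for large $n$. By Fekete's lemma, $c_n^{1/n}$ converges.

By (\ref{eq:A}), (\ref{eq:B}) and Lemma~\ref{lem:forest},
\[
B(n+k+2)\ \ge\ [z^{n+k+2}]A_{k+1}\ \ge\ [z^n]R_k\ \ge\ c_n ,
\]
so the limit of $c_n^{1/n}$ is at most $\gamma$. Thus $\sum_jA_k(z)^j$ converges for $0<z<1/\gamma$, that is,
\begin{equation}\label{eq:less}
A_k(z)<1\qquad\text{for all }k\ge2\text{ and }0<z<1/\gamma .
\end{equation}
Now (\ref{eq:B}) gives $B(T)\le(T-1)z^{-T-1}$. Letting $z\to1/\gamma$ proves the stated inequality, and with it the existence of the limit.

\emph{Two criteria.} Let $1/2<z<1$. Suppose that $A_2(z)>1-z$. The inequality $A_{k+1}\ge zA_k/(1-A_k)$ makes $A_k(z)$ grow at least geometrically as long as it is below 1. So (\ref{eq:less}) fails at $z$, and $\gamma\ge1/z$.

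Suppose instead that $A_2(z)<z(1-z)$. Since $\Cat(z(1-z))=1/z$, the inequality $A_{k+1}\le zA_k\Cat(A_k)$ makes $A_k(z)$ decrease geometrically. Then $\sum_TB(T)z^T$ converges by (\ref{eq:B}), and $\gamma\le1/z$.

\emph{The series $A_2$.} A window of level 1 has the form $\n1+\sum m_jX^{t_j}$, with all $t_j$ of level 1. By Theorem~\ref{thm:star} and induction on the period, the windows of level 1 are exactly the compositions $\n1*b$ with $b$ a window. The map $b\mapsto\n1*b$ is increasing, and $\tau(\n1*b)$ is obtained by giving each node of $\tau(b)$ a new first leaf. Therefore
\[
A_2(z)=z^3F(z^2),\qquad F(y)=\sum_{n\ge0}f_ny^n ,
\]
where $f_n$ counts the lists of trees that come from nondecreasing lists of windows of total period $n$.

\emph{The lower bound.} The number $f_n$ is at least the number of multisets of trees of windows with $n$ nodes in all. Using $B(1),\ldots,B(7)$, we obtain, coefficient by coefficient,
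\[
F(y)\ \ge\ \prod_{T\ge1}(1-y^T)^{-B(T)}=1+y+2y^2+3y^3+6y^4+9y^5+17y^6+27y^7+\cdots .
\]
For $z=0.595$ the displayed terms give $F(z^2)>1.93$. So $A_2(z)>0.406>1-z$, and $\gamma\ge1/0.595>1.68$.

\emph{The upper bound.} The number $f_n$ is at most the number of multisets of windows of total period $n$. There are $1,1,1,2,3$ windows of periods $1,\ldots,5$, so these numbers are $1,1,2,3,6,10$ for $n=0,\ldots,5$. For $n\ge1$, each multiset gives at least two of the $2^n$ formal sums with $|x|=n+1$, so $f_n\le2^{n-1}$. Thus, for $0<y<1/2$,
\[
F(y)\ \le\ 1+y+2y^2+3y^3+6y^4+10y^5+\frac{32y^6}{1-2y}.
\]
For $z=0.535$ this gives $F(z^2)<1.622$, and so $z^2F(z^2)<0.4643<1-z$. Hence $A_2(z)<z(1-z)$, and $\gamma\le1/0.535<1.87$.
\end{proof}

At most $1.06^TB(T)$ windows of period $T$ have $M(w)\le1.06^T$, and $1.06\cdot1.87<2$. Consequently, all but an exponentially small fraction of the windows of period $T$ have $M(w)>1.06^T$. The coincidences seen in low periods are therefore the typical behaviour.

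\section{Concluding remarks}

The recurrence of \cite{NM} builds a cascade once its elementary block is known. We have shown that the blocks themselves obey a universal recurrence. Specifically: (i) the windows are the formal sums that exceed their own exponents, in lexicographic order; (ii) the visibility pattern is equivalent to the normal form with its signs erased; (iii) composition of windows acts on patterns by a substitution; (iv) a pattern belongs to a single window exactly when that window is plain, and otherwise to an even number of windows; and (v) the number of blocks has a growth rate between $1.68$ and $1.87$.

These results delimit the use of visibility for locating a time series in the bifurcation diagram. The pattern identifies every member of the Feigenbaum cascade and of the cascades of $RL^kC$, but it identifies only an exponentially small fraction of all windows.

Two questions remain open. We have not determined the exact value of $\gamma$. Also, our test of whether a given word is a pattern is a finite search over signs, and we do not know whether it can be carried out in polynomial time.

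\begin{thebibliography}{99}

\bibitem{MSS} N. Metropolis, M. L. Stein and P. R. Stein. \emph{On finite limit sets for transformations on the unit interval}. J. Combin. Theory A 15, 25--44 (1973).

\bibitem{DGP} B. Derrida, A. Gervois and Y. Pomeau. \emph{Iteration of endomorphisms on the real axis and representation of numbers}. Ann. Inst. H. Poincar\'e A 29, 305--356 (1978).

\bibitem{CE} P. Collet and J.-P. Eckmann. \emph{Iterated Maps on the Interval as Dynamical Systems}. Birkh\"auser (1980).

\bibitem{MT} J. Milnor and W. Thurston. \emph{On iterated maps of the interval}. Lecture Notes in Math. 1342, 465--563, Springer (1988).

\bibitem{Luque09} B. Luque, L. Lacasa, F. Ballesteros and J. Luque. \emph{Horizontal visibility graphs: exact results for random time series}. Phys. Rev. E 80, 046103 (2009).

\bibitem{Luque11} B. Luque, L. Lacasa, F. J. Ballesteros and A. Robledo. \emph{Feigenbaum graphs: a complex network perspective of chaos}. PLoS ONE 6, e22411 (2011).

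\bibitem{Luque12} B. Luque, L. Lacasa, F. J. Ballesteros and A. Robledo. \emph{Analytical properties of horizontal visibility graphs in the Feigenbaum scenario}. Chaos 22, 013109 (2012). arXiv:1201.2514.

\bibitem{LJ} L. Lacasa and W. Just. \emph{Visibility graphs and symbolic dynamics}. Physica D 374--375, 35--44 (2018). arXiv:1704.06467.

\bibitem{NM} J. C. Nu\~no and F. J. Mu\~noz. \emph{Universal visibility patterns of unimodal maps}. arXiv:2002.10423 (2020).

\bibitem{JKS} M. Juhnke-Kubitzke, D. K\"ohne and J. Schmidt. \emph{Counting horizontal visibility graphs}. arXiv:2111.02723 (2021).

\bibitem{WR} A. Weiss and T. D. Rogers. \emph{The number of orientation reversing cycles in the quadratic map}. CMS Conf. Proc. 8, 703--711 (1987).

\bibitem{PRM} G. Pastor, M. Romera and F. Montoya. \emph{An approach to the ordering of one-dimensional quadratic maps}. Chaos Solitons Fractals 7, 565--584 (1996).

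\bibitem{SGB} J. San Mart\'in, A. Gonz\'alez G\'omez and F. Blasco. \emph{The morphology of MSS-sequences in a wide class of unimodal maps, its structure and decomposition}. arXiv:1706.07676 (2017).

\bibitem{Reu} C. Reutenauer. \emph{Free Lie Algebras}. Oxford University Press (1993).

\bibitem{DRR} F. Dolce, A. Restivo and C. Reutenauer. \emph{On generalized Lyndon words}. arXiv:1812.04515 (2018).

\bibitem{Conway} J. H. Conway. \emph{On Numbers and Games}. Academic Press (1976).

\bibitem{BCIT} C. Bonanno, C. Carminati, S. Isola and G. Tiozzo. \emph{Dynamics of continued fractions and kneading sequences of unimodal maps}. Discrete Contin. Dyn. Syst. 33, 1313--1332 (2013). arXiv:1012.2131.

\bibitem{LL} B. Luque and L. Lacasa. \emph{Canonical horizontal visibility graphs are uniquely determined by their degree sequence}. Eur. Phys. J. Special Topics 226, 383--389 (2017). arXiv:1605.05222.

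\end{thebibliography}

\end{document}
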